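\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ka}{\kappa}
\newcommand{\hh}{\dot H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A short proof of Gevrey regularity]{A short proof of Gevrey regularity
for the critical and supercritical quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Biswas's theorem on Gevrey regularity
for the quasi-geostrophic equation with dissipation $\Lambda^\ka$, $0<\ka\le1$,
and data in the critical space $H^{2-\ka}(\R^2)$. The nonlinear term is bounded
by a convexity inequality in one variable and the Cauchy--Schwarz inequality.
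One weighted energy estimate then gives existence and Gevrey regularity
together, locally in time for large data and globally for small data. Neither
Littlewood--Paley theory nor an earlier well-posedness theorem is used. The
argument also reaches the optimal Gevrey exponent, found by D.~Li for $\ka<1$,
and it does so for $\ka=1$ as well.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem for the dissipative surface
quasi-geostrophic equation (QG) in the plane,
\begin{equation}\label{QG}
\partial_t\theta+\Lambda^\ka\theta-u\cdot\nabla\theta=0,\qquad
u=R^\perp\theta=(-R_2\theta,R_1\theta),\qquad \theta(0)=\theta_0 .
\end{equation}
The unknown $\theta$ is real valued, $\Lambda=(-\Delta)^{1/2}$ and
$R_i=\partial_i\Lambda^{-1}$. The equation models the temperature on the
boundary of a rapidly rotating fluid \cite{CMT}. We treat the critical case
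$\ka=1$ and the supercritical case $0<\ka<1$. The scaling of \eqref{QG}
preserves the norm of $\hh^{2-\ka}$.

For $\ka=1$, global regularity was proved in \cite{CV,KNV}. For data of any
size in $H^{2-\ka}$, local well-posedness is due to Miura \cite{Miura}, and
bounds on all higher derivatives to Dong \cite{Dong}. Using the method of Foias
and Temam \cite{FT}, Biswas \cite[Theorem 2.2]{Biswas} showed that for
$\alpha<\ka\le1$ and suitable $\lambda,\beta>0$,
\begin{equation}\label{biswas}
\sup_{0<t<T}t^{\beta/\ka}
\big\|e^{\lambda t^{\alpha/\ka}\Lambda^\alpha}\theta(t)\big\|_{\hh^{2-\ka+\beta}}
\le C\|\theta_0\|_{H^{2-\ka}} .
\end{equation}
Here $T=T(\theta_0)>0$, the constant $C$ does not depend on $\theta_0$ or $T$,
and $T=\infty$ when $\|\theta_0\|_{\hh^{2-\ka}}$ is small. His proof uses
paraproducts to obtain a dyadic commutator estimate in Gevrey norms. It applies
this estimate block by block to an iteration scheme whose convergence and
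Sobolev bounds are taken from \cite{Miura}. The method was carried over to
Besov spaces in \cite{BMS} and to more singular velocities in \cite{JKM}.

The closest work to ours, and the most direct earlier proof that we know, is
that of Li \cite[Theorem 1.1]{Li}. For $0<\ka<1$ he gives a self-contained
proof of local existence with the optimal weight $e^{\mu t\Lambda^\ka}$,
$0<\mu<1$. As we understand it, that proof still localizes the nonlinear term
in frequency, and treats the low and high frequencies of a large solution
separately. Li also stresses the lower bound
\begin{equation}\label{phase}
|\xi|^\ka+|\eta|^\ka-|\xi+\eta|^\ka\ge c_\ka\min\{|\xi|^\ka,|\eta|^\ka\},
\end{equation}
which fails for $\ka=1$.

Our aim is a simpler proof of \eqref{biswas}, including the existence of the
solution. It has two ingredients. The first is the inequality
$e^{\delta x}-1\le\delta(e^x-1)$ for $0\le\delta\le1$. It bounds the symbol of
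the commutator pointwise, without \eqref{phase}, and the resulting two
integrals are estimated by Cauchy--Schwarz. The second is the choice of
multiplier in the energy estimate. To bound the solution at time $t$ we use, at
time $s\le t$, the multiplier
\begin{equation}\label{multiplier}
\frac{|\xi|^{2-\ka/2}}{1+\nu(t-s)|\xi|^\ka}\;e^{\mu s|\xi|^\ka}.
\end{equation}
At $s=t$ this gives the norm that controls the nonlinear term. At $s=0$ it
gives a norm of $\theta_0$ which is square integrable in $t$ whenever
$\theta_0\in H^{2-\ka}$. The estimate therefore closes on any interval where
that integral is small, and large and small data need no separate treatment.
There is no dyadic decomposition, no iteration, and no splitting of the data or
the solution. From outside we use only textbook facts: the theorems of
Plancherel, Picard, Rellich and Arzel\`a--Ascoli, and the inequalities of
Gronwall and Sobolev.

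Several of the ideas are borrowed. Exponential weights in energy estimates come
from \cite{FT}, and the optimal weight for QG from \cite{Li}. The transport
cancellation is used with such weights in \cite{LO,Biswas,Li}. Symmetrizing the
nonlinear term in Fourier variables is standard; see \cite{KNS,Yamazaki}, and
compare \cite{Li}. Measuring the lifespan by the smallness of a linear
evolution goes back to \cite{FK}, and appears for QG in \cite{CMZ,HK}.
Estimates for a whole class of weights are in the spirit of frequency envelopes
\cite{Tao} and of the weighted spaces in \cite{KM}. The approximation scheme is
Friedrichs' (see \cite{BCD}). Our contribution is the use of
Lemma~\ref{lem:symbol} together with the multiplier \eqref{multiplier}.

Section~\ref{sec:results} contains the statements, and Section~\ref{sec:prelim}
a few standard facts. The commutator estimate is proved in
Section~\ref{sec:comm} and the main theorem in Section~\ref{sec:main}.

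\section{Main Results}\label{sec:results}

Throughout, $0<\ka\le1$, and functions of $x\in\R^2$ are real valued. The norm
and inner product of $L^2$ are $\|\cdot\|$ and $\la\cdot,\cdot\ra$, and
$\|f\|_{\hh^\sigma}=\|\Lambda^\sigma f\|$,
$\|f\|_{H^\sigma}=\|(I+\Lambda)^\sigma f\|$. We write $m(\Lambda)$ for the
Fourier multiplier with symbol $m(|\xi|)$, and we set
\[
K=6/\sqrt\ka .
\]

\subsection{A weighted commutator estimate}
Call $w:(0,\infty)\to(0,\infty)$ \emph{admissible} if $w(r)$ is nondecreasing
and $w(r)/r^2$ is nonincreasing.

\begin{theorem}\label{thm:comm}
Let $w$ be admissible, $\tau\ge0$ and $m(r)=w(r)e^{\tau r^\ka}$. Let
$\theta\in L^2$ have compactly supported Fourier transform, let
$u=R^\perp\theta$, and put
\[
A=\|e^{\tau\Lambda^\ka}\theta\|_{\hh^{2-\ka/2}},\qquad
X=\|m(\Lambda)\theta\|,\qquad Y=\|m(\Lambda)\theta\|_{\hh^{\ka/2}} .
\]
Then
\begin{equation}\label{comm}
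\big|\la m(\Lambda)(u\cdot\nabla\theta),m(\Lambda)\theta\ra\big|
\le KA\big(XY+\sqrt\tau\,Y^2\big).
\end{equation}
\end{theorem}

\subsection{Existence and Gevrey regularity}
When $T=\infty$, the interval $[0,T]$ is to be read as $[0,\infty)$, and
likewise for $(0,T]$.

\begin{theorem}\label{thm:main}
Let $0<\ka\le1$, $0<\mu<1$ and $\theta_0\in H^{2-\ka}$. For some $T>0$, the
problem \eqref{QG} has a solution
\[
\theta\in C([0,T];H^{2-\ka})\cap L^2(0,T;\hh^{2-\ka/2}),
\]
unique in this class, and
\begin{equation}\label{main}
\|e^{\mu t\Lambda^\ka}\theta(t)\|_{\hh^{2-\ka}}\le2\|\theta_0\|_{\hh^{2-\ka}}
\qquad\text{for all } t\in[0,T].
\end{equation}
There is $c(\ka,\mu)>0$ such that $T=\infty$ is allowed whenever
$\|\theta_0\|_{\hh^{2-\ka}}\le c(\ka,\mu)$.
\end{theorem}

Biswas's theorem \eqref{biswas} follows, for all $\lambda$ and $\beta$, as does
the decay of higher derivatives.

\begin{cor}\label{cor}
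Let $0\le\alpha<\ka\le1$, $\lambda>0$ and $\beta\ge0$, and let $\theta$ and $T$
be given by Theorem~\ref{thm:main} with $\mu=1/2$. Then, with
$C=C(\ka,\alpha,\beta,\lambda)$,
\[
\sup_{t\in(0,T]}t^{\beta/\ka}
\big\|e^{\lambda t^{\alpha/\ka}\Lambda^\alpha}\theta(t)\big\|_{\hh^{2-\ka+\beta}}
\le C\|\theta_0\|_{\hh^{2-\ka}} .
\]
Moreover, for $n\in\mathbb N$ and $t\in(0,T]$,
\[
\|\Lambda^n\theta(t)\|_{\hh^{2-\ka}}
\le2\Big(\frac{n!}{(\ka t/2)^n}\Big)^{1/\ka}\|\theta_0\|_{\hh^{2-\ka}} .
\]
\end{cor}

\begin{proof}
Put $x=t|\xi|^\ka$. Since $\alpha<\ka$, the function
$x^{\beta/\ka}e^{\lambda x^{\alpha/\ka}}e^{-x/2}$ is bounded on $(0,\infty)$.
Also $\big((\ka x/2)^n/n!\big)^{1/\ka}\le e^{x/2}$. Both claims now follow from
\eqref{main} and Plancherel's theorem.
\end{proof}

\begin{rem}
For $\ka<1$, the local part of Theorem~\ref{thm:main} is essentially
\cite[Theorem 1.1]{Li}. For $\ka=1$, \eqref{main} says that $H^1$ data of any
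size become analytic, with radius at least $\mu t$ on $(0,T]$. Analyticity for
the critical equation is known by another method \cite{Iwabuchi}; here it
requires no additional argument.
\end{rem}

\begin{rem}
The time $T$ is explicit: any $T$ satisfying \eqref{T} below will do. Suppose
that $\theta_0\in H^{2-\ka+\epsilon}$ with $0<\epsilon\le\ka/2$. Inserting
$x/(1+x)\le x^{2\epsilon/\ka}$ in \eqref{inta} shows that one may take
$T=c'(\ka,\mu,\epsilon)\|\theta_0\|_{\hh^{2-\ka+\epsilon}}^{-\ka/\epsilon}$.
\end{rem}

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{The velocity field}
We use the unitary Fourier transform, so that
$\widehat{fg}=(2\pi)^{-1}\hat f*\hat g$. If $u=R^\perp\theta$, then
\begin{equation}\label{velocity}
|\hat u(\zeta)|=|\hat\theta(\zeta)|,\qquad \zeta\cdot\hat u(\zeta)=0,\qquad
\hat u(-\zeta)=\overline{\hat u(\zeta)} .
\end{equation}
Since $\operatorname{div}u=0$ and $H^1\subset L^4$, integration by parts gives
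\begin{equation}\label{skew}
\la u\cdot\nabla f,g\ra=-\la u\cdot\nabla g,f\ra\qquad(\theta,f,g\in H^1).
\end{equation}

\subsection{Approximate solutions}
Let $J_n$ be the orthogonal projection of $L^2$ onto the space $L^2_n$ of
functions whose Fourier transform is supported in $\{|\xi|\le n\}$. Consider
\begin{equation}\label{approx}
\partial_t\theta_n+\Lambda^\ka\theta_n=J_n(u_n\cdot\nabla\theta_n),\qquad
u_n=R^\perp\theta_n,\qquad\theta_n(0)=J_n\theta_0 .
\end{equation}
All the $H^\sigma$ norms are equivalent on $L^2_n$, so this is an ordinary
differential equation in $L^2_n$ with a locally Lipschitz right-hand side. By
\eqref{skew}, $\|\theta_n(t)\|\le\|\theta_0\|$. Hence \eqref{approx} has a
global solution $\theta_n\in C^1([0,\infty);L^2_n)$.

\section{Proof of Theorem \ref{thm:comm}}\label{sec:comm}

All that we need to know about $m$ is contained in the next lemma.

\begin{lemma}\label{lem:symbol}
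If $0<r\le q$, then
\begin{align}
m(q+r)&\le4\,m(q)\,e^{\tau r^\ka},\label{sym1}\\
q\,\big(m(q+r)-m(q)\big)&\le m(q)\,e^{\tau r^\ka}
\big(3r+q^\ka r^{1-\ka}\min\{1,\tau r^\ka\}\big).\label{sym2}
\end{align}
\end{lemma}

\begin{proof}
Put $x=\tau r^\ka$ and $\delta=(r/q)^{1-\ka}\le1$. We have
\[
\frac{w(q+r)}{w(q)}\le\Big(1+\frac rq\Big)^2\le1+\frac{3r}q,
\qquad
(q+r)^\ka\le q^\ka\Big(1+\frac rq\Big)=q^\ka+\delta r^\ka .
\]
Therefore
\[
\frac{m(q+r)}{m(q)}\le\Big(1+\frac{3r}q\Big)e^{\delta x}
\le e^{\delta x}+\frac{3r}q\,e^x .
\]
This gives \eqref{sym1}. It also gives \eqref{sym2}, because by convexity
$e^{\delta x}-1\le\delta(e^x-1)\le\delta e^x\min\{1,x\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
Let $N$ be the inner product in \eqref{comm}, and write $\zeta=\xi-\eta$. By
\eqref{skew}, $N=-\la u\cdot\nabla m(\Lambda)^2\theta,\theta\ra$. Hence
\[
2N=\big\la[m(\Lambda)^2,u\cdot\nabla]\theta,\theta\big\ra
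=\frac1{2\pi}\iint\big(m(|\xi|)^2-m(|\eta|)^2\big)\,
i\eta\cdot\hat u(\zeta)\,\hat\theta(\eta)\,\overline{\hat\theta(\xi)}
\,d\eta\,d\xi .
\]
By \eqref{velocity},
$|\eta\cdot\hat u(\xi-\eta)|=|\xi\cdot\hat u(\eta-\xi)|$, so the modulus of the
integrand is symmetric in $\xi$ and $\eta$. At the cost of a factor $2$ we may
thus restrict it to $|\eta|\le|\xi|$, where
$m(|\xi|)+m(|\eta|)\le2m(|\xi|)$. Define
\[
f(\xi)=e^{\tau|\xi|^\ka}|\hat\theta(\xi)|,\quad
g(\xi)=m(|\xi|)|\hat\theta(\xi)|,\quad
h(\xi)=|\xi|^{1-\ka}\min\{1,\tau|\xi|^\ka\}f(\xi).
\]
Then
\[
\pi|N|\le\iint_{|\eta|\le|\xi|}|\eta|\,\big(m(|\xi|)-m(|\eta|)\big)\,
|\hat\theta(\zeta)|\,|\hat\theta(\eta)|\,g(\xi)\,d\eta\,d\xi .
\]
Note that $m(|\xi|)\le m(|\eta|+|\zeta|)$. Where $|\zeta|\le|\eta|$, we apply
\eqref{sym2} with $q=|\eta|$, $r=|\zeta|$, and bound the integrand by
\[
3|\zeta|f(\zeta)g(\eta)g(\xi)
+h(\zeta)\,|\eta|^{\ka/2}g(\eta)\,|\xi|^{\ka/2}g(\xi).
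\]
Where $|\eta|<|\zeta|$, we apply \eqref{sym1} with $q=|\zeta|$, $r=|\eta|$, and
bound the integrand by $4|\eta|f(\eta)g(\zeta)g(\xi)$. Exchanging the names of
$\eta$ and $\zeta$ in this last term, we obtain $\pi|N|\le7\,I+II$, where
\begin{align*}
I&=\iint_{|\zeta|\le|\xi|}|\zeta|f(\zeta)\,g(\xi-\zeta)\,g(\xi)\,d\zeta\,d\xi,\\
II&=\iint h(\zeta)\,|\xi-\zeta|^{\ka/2}g(\xi-\zeta)\,|\xi|^{\ka/2}g(\xi)
\,d\zeta\,d\xi .
\end{align*}
The Cauchy--Schwarz inequality in $(\zeta,\xi)$ gives
\[
I^2\le\iint|\zeta|^{4-\ka}f(\zeta)^2g(\xi-\zeta)^2\,d\zeta\,d\xi\;
\iint_{|\zeta|\le|\xi|}|\zeta|^{\ka-2}g(\xi)^2\,d\zeta\,d\xi
=A^2X^2\cdot\frac{2\pi}\ka Y^2 .
\]
The same inequality in $\xi$ gives $II\le\|h\|_{L^1}Y^2$, and in $\zeta$ it
gives
\[
\|h\|_{L^1}^2\le A^2\int\frac{\min\{1,\tau|\zeta|^\ka\}^2}{|\zeta|^{2+\ka}}\,d\zeta
=A^2\,\frac{2\pi\tau}\ka\int_0^\infty\frac{\min\{1,x\}^2}{x^2}\,dx
=\frac{4\pi\tau}\ka A^2 .
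\]
Since $7\sqrt{2/\pi}<6$ and $2/\sqrt\pi<6$, this proves \eqref{comm}.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

We may assume $\theta_0\ne0$. Put $\nu=(1-\mu)/3$ and
\[
a(t)=\big\|(I+\nu t\Lambda^\ka)^{-1}\theta_0\big\|_{\hh^{2-\ka/2}},\qquad t>0 .
\]
The function $a$ is finite, positive, continuous and nonincreasing. By Fubini's
theorem,
\begin{equation}\label{inta}
\int_0^Ta(t)^2\,dt=\frac1\nu\int\frac{\nu T|\xi|^\ka}{1+\nu T|\xi|^\ka}\,
|\xi|^{4-2\ka}|\hat\theta_0(\xi)|^2\,d\xi
\le\frac1\nu\|\theta_0\|_{\hh^{2-\ka}}^2
\end{equation}
for all finite $T$. So $a\in L^2(0,\infty)$, and we can fix $T\in(0,\infty]$
with
\begin{equation}\label{T}
\int_0^Ta(t)^2\,dt\le\frac{\nu^2}{4K^2}.
\end{equation}
If $\|\theta_0\|_{\hh^{2-\ka}}\le c(\ka,\mu):=\nu^{3/2}/(2K)$, we can take
$T=\infty$. Since $a$ is nonincreasing, $t\,a(t)^2\le\int_0^ta(s)^2\,ds$.
Hence, for $t\in(0,T]$,
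\begin{equation}\label{small}
2K\sqrt t\,a(t)\le\nu,\qquad
\gamma(t):=\frac{K^2}\nu\int_0^ta(s)^2\,ds\le\frac\nu4<\log2 .
\end{equation}

\begin{lemma}\label{lem:energy}
For all $n$ and all $t\in(0,T]$, the solution of \eqref{approx} satisfies
\begin{equation}\label{apriori}
\|e^{\mu t\Lambda^\ka}\theta_n(t)\|_{\hh^{2-\ka/2}}\le e^{\gamma(t)}a(t),
\qquad
\|e^{\mu t\Lambda^\ka}\theta_n(t)\|_{\hh^{2-\ka}}
\le e^{\gamma(t)}\|\theta_0\|_{\hh^{2-\ka}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $A(s)=\|e^{\mu s\Lambda^\ka}\theta_n(s)\|_{\hh^{2-\ka/2}}$, a continuous
function on $[0,\infty)$. Fix $t\in(0,T]$. We first prove \eqref{apriori} under
the assumption
\begin{equation}\label{boot}
A(s)\le2a(s)\qquad\text{for }0<s<t .
\end{equation}
For $0\le s\le t$, let $w_s$ be one of the two weights
\[
w_s(r)=\frac{r^{2-\ka/2}}{1+\nu(t-s)r^\ka}
\qquad\text{or}\qquad w_s(r)=r^{2-\ka}.
\]
In both cases $r\partial_r\log w_s\in[2-\frac{3\ka}2,2-\frac\ka2]\subset[0,2]$,
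so $w_s$ is admissible. In both cases $\partial_sw_s\le\nu r^\ka w_s$, so
$m_s(r)=w_s(r)e^{\mu sr^\ka}$ satisfies
\[
\partial_sm_s\le(\mu+\nu)r^\ka m_s=(1-2\nu)r^\ka m_s .
\]
Let $X(s)=\|m_s(\Lambda)\theta_n(s)\|$ and
$Y(s)=\|m_s(\Lambda)\theta_n(s)\|_{\hh^{\ka/2}}$. Take the inner product of
\eqref{approx} with $m_s(\Lambda)^2\theta_n$. This function lies in $L^2_n$, so
$J_n$ drops out. Applying Theorem~\ref{thm:comm} with $\tau=\mu s\le s$ and
\eqref{boot}, and then \eqref{small}, we get
\[
\frac12\frac d{ds}X^2+2\nu Y^2\le2KaXY+2K\sqrt s\,aY^2
\le\Big(\frac{K^2}\nu a^2X^2+\nu Y^2\Big)+\nu Y^2 .
\]
By Gronwall's inequality, $X(t)\le e^{\gamma(t)}X(0)$. For the first weight,
$X(t)=A(t)$ and $X(0)\le a(t)$, which gives the first bound in \eqref{apriori}.
The second weight gives the second bound.

It remains to verify \eqref{boot}. By monotone convergence,
$a(0+)=\|\theta_0\|_{\hh^{2-\ka/2}}$, which is positive, possibly infinite, and
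at least $A(0)$. So $A(s)<2a(s)$ for small $s>0$. Suppose that there were a
first $t\in(0,T]$ with $A(t)=2a(t)$. Then \eqref{boot} would hold for this $t$,
and we would get $A(t)\le e^{\gamma(t)}a(t)<2a(t)$, a contradiction. Thus
$A<2a$ on $(0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence and the bound \eqref{main}.}
By \eqref{apriori} and the $L^2$ bound, $\theta_n(t)$ is bounded in
$H^{2-\ka}\subset H^1\subset L^4$, uniformly in $n$ and $t\in[0,T]$, and so is
$u_n(t)$. Hence $u_n\theta_n$ is bounded in $L^2$, and
$\partial_t\theta_n=J_n\operatorname{div}(u_n\theta_n)-\Lambda^\ka\theta_n$ is
bounded in $H^{-1}$. By the Arzel\`a--Ascoli and Rellich theorems, there is a
subsequence such that, for every $t\in[0,T]$, $\theta_n(t)$ converges to a
limit $\theta(t)$ weakly in $H^{2-\ka}$ and strongly in $L^2_{\rm loc}$. Then
$u_n(t)\to u(t)=R^\perp\theta(t)$ and $u_n\theta_n(t)\to u\theta(t)$ weakly in
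$L^2$. Dominated convergence in the time integral of \eqref{approx}, tested
against a function in $H^1$, yields
\[
\theta(t)=\theta_0+\int_0^t
\big(\operatorname{div}(u\theta)-\Lambda^\ka\theta\big)\,ds
\qquad\text{in }H^{-1}.
\]
So $\theta$ solves \eqref{QG} and is Lipschitz with values in $H^{-1}$. By weak
lower semicontinuity, $\theta$ satisfies \eqref{apriori}. Since
$e^{\gamma}<2$ and $a\in L^2$, this gives \eqref{main} and
$\theta\in L^2(0,T;\hh^{2-\ka/2})$.

\emph{Continuity.}
By \eqref{main}, $\theta$ is locally bounded on $(0,T]$ in every $H^\sigma$. By
interpolation with $H^{-1}$, it is continuous on $(0,T]$ in every $H^\sigma$.
As $t\to0$, $\theta(t)\to\theta_0$ weakly in $H^{2-\ka}$ and, by interpolation,
strongly in $L^2$. Since $\gamma(t)\to0$, \eqref{apriori} gives
$\limsup_{t\to0}\|\theta(t)\|_{\hh^{2-\ka}}\le\|\theta_0\|_{\hh^{2-\ka}}$. The
convergence is therefore strong in $H^{2-\ka}$.

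\emph{Uniqueness.}
Let $v$ be the difference of $\theta$ and another solution in the same class
with the same data. Then $v\in C([0,T];H^1)\cap C^1([0,T];H^{-1})$. By
\eqref{skew} and the H\"older and Sobolev inequalities,
\begin{align*}
\frac12\frac d{dt}\|v\|^2+\|v\|_{\hh^{\ka/2}}^2
=\la R^\perp v\cdot\nabla\theta,v\ra
&\le\|v\|\,\|\nabla\theta\|_{L^{4/\ka}}\|v\|_{L^{4/(2-\ka)}}\\
&\le C\|\theta\|_{\hh^{2-\ka/2}}^2\|v\|^2+\|v\|_{\hh^{\ka/2}}^2 .
\end{align*}
Gronwall's inequality gives $v=0$.
\end{proof}

\end{document}
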